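\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Teo}{Theorem}
\newtheorem{Lema}{Lemma}[section]
\newtheorem{Prop}[Lema]{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lema]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NA}{\mathcal{N}_{A}(S)}
\newcommand{\Aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\MCG}[1]{\mathrm{MCG}^{*}(#1)}
\newcommand{\Mod}[1]{\mathrm{MCG}(#1)}

\title{Automorphism groups of graphs of curves with prescribed intersection numbers on infinite genus surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an orientable surface $S$ of infinite genus and a set $A$ of natural numbers, join two nonseparating curves of $S$ when their geometric intersection number belongs to $A$. If $A$ is eventually periodic, we prove that the automorphism group of this graph is the extended mapping class group of $S$, with exactly four exceptions: $A$ is empty, is everything, is the set of even numbers or is the set of odd numbers. No hypothesis is made on the ends of $S$. The same conclusion holds for the squares, the powers of two and the primes. It fails for almost every $A$, where the graph turns out to be the Rado graph.
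\end{abstract}

\section{Introduction}

The extended mapping class group $\MCG{S}$ of a surface can often be recovered as the group of symmetries of a graph of curves. Here $S$ has infinite genus, and we ask what partial information about intersection numbers is enough for this. For $A\subset\N=\{0,1,2,\ldots\}$, let $\NA$ be the graph whose vertices are the nonseparating curves of $S$, two distinct vertices $x,y$ being adjacent when $i(x,y)\in A$. This family includes:
\begin{enumerate}
\item The $1$-skeleton of the \emph{nonseparating curve complex} $\mathcal{N}(S)$, for $A=\{0\}$.
\item The \emph{Schmutz graph} $\mathcal{G}(S)$, for $A=\{1\}$.
\item The graphs of curves that meet at most $k$ times, or exactly $k$ times.
\item Graphs that only see intersection numbers modulo $q$, for instance $A=q\N$. In these, both adjacent and nonadjacent curves can meet arbitrarily often.
\end{enumerate}
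Homeomorphisms preserve intersection numbers, so there is a homomorphism
\begin{equation}
\Psi_{A}:\MCG{S}\longrightarrow\Aut{\NA}.
\end{equation}

For surfaces of finite type, apart from some of low complexity, Ivanov \cite{Ivanov} showed that the automorphisms of the curve complex are mapping classes. Irmak \cite{Irmak} and Schmutz Schaller \cite{Sch} did the same for $\mathcal{N}(S)$ and $\mathcal{G}(S)$. Agrawal \emph{et al.} \cite{kcurve} treated $A=\{0,1\}$, and also the graph of all curves meeting at most $k$ times when $|\chi(S)|\geq k+512$. Brendle and Margalit \cite{BM} proved a general theorem for graphs whose edges record disjointness.

In infinite genus, Hern\'andez Hern\'andez and Valdez \cite{HV} obtained the result for the curve complex, $\mathcal{N}(S)$ and $\mathcal{G}(S)$ when $S$ has no planar ends, and suggested that this hypothesis is unnecessary. It was later removed for the curve complex in \cite{HMV18} and \cite{BDR}, while the recent result of Somvanshi \cite{Som}, which is deduced from the one for $\mathcal{G}(S)$, retains it. Our main theorem allows arbitrary ends. It also replaces $\{0\}$ and $\{1\}$ by any \emph{eventually periodic} set, that is, any union of a finite set and finitely many infinite arithmetic progressions.

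\begin{Teo}\label{T:main}
Let $S$ be a connected orientable surface of infinite genus without boundary, and let $A\subset\N$ be eventually periodic. Then $\Psi_{A}$ is an isomorphism if and only if $A$ is none of the sets $\emptyset$, $\N$, $2\N$, $2\N+1$.
\end{Teo}

The surfaces of \cite{HV} may have finitely many boundary components. Passing to the interior of such a surface changes neither the graphs nor $\MCG{S}$, so they are covered as well.

Our method also applies to many sets with no periodicity. We call $A$ \emph{self-similar} if $A=\{n\in\N: Kn+e\in A\}$ for some integers $K,e\geq1$. Being \emph{anchored} means omitting a certain finite pattern (definition \ref{D:anch}). It holds for every nonempty set that does not contain arbitrarily long arithmetic progressions.

\begin{Teo}\label{T:sparse}
Let $S$ be as in theorem \ref{T:main}. If $A$ is anchored and not self-similar, then $\Psi_{A}$ is an isomorphism. This is the case for the set of squares, the set of powers of two and the set of primes.
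\end{Teo}

Each of these graphs remembers both the surface and the set.

\begin{Cor}\label{C:rigid}
Let $S_{1},S_{2}$ be surfaces as in theorem \ref{T:main}, and let $A_{1},A_{2}$ be sets for which theorem \ref{T:main} or theorem \ref{T:sparse} gives an isomorphism. If $\phi:\mathcal{N}_{A_{1}}(S_{1})\to\mathcal{N}_{A_{2}}(S_{2})$ is an isomorphism, then $\phi$ is induced by a homeomorphism and $A_{1}=A_{2}$.
\end{Cor}

One might expect the four exceptions of theorem \ref{T:main} to be the only ones among all subsets of $\N$. In \S\ref{S:counter} we show that this is false. Below, ``almost every'' refers to including each integer independently with probability $1/2$.

\begin{Teo}\label{T:rado}
For almost every $A\subset\N$, and also for some sets $A$ of density zero, $\NA$ is isomorphic to the Rado graph for every surface $S$ as in theorem \ref{T:main}. For such $A$ the map $\Psi_{A}$ is not surjective.
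\end{Teo}

This should be compared with the work of Bering and Gaster \cite{BG}, who showed that the curve graph of $S$ contains the Rado graph but is not isomorphic to it. We do not obtain a description of all the sets $A$ for which $\Psi_{A}$ is an isomorphism.

Theorems \ref{T:main} and \ref{T:sparse} both follow from a criterion for a group of permutations of curves to consist of mapping classes (\S\ref{S:crit}, theorem \ref{T:crit}). Its main external ingredient is Schaffer-Cohen's theorem on the loop graph \cite{SC}, which builds on work of Irmak and McCarthy \cite{IM}. We also use Ivanov's idea of recognizing curves through the relations between their Dehn twists \cite{Ivanov}. For periodic $A$ a further step is needed, in which disjointness is detected from intersection numbers modulo $q$ (proposition \ref{P:linked}).

\section{Preliminaries}

From now on $S$ is connected and orientable, and has infinite genus and empty boundary. We refer to \cite{FM} for the bigon criterion, the change of coordinates principle and the basic properties of Dehn twists.

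\subsection{Curves, arcs and traces}

A \emph{curve} is the isotopy class of a simple closed curve that bounds neither a disc nor a once-punctured disc. We write $X$ for the countable set of nonseparating curves. Curves $x,y$ are \emph{disjoint} if $i(x,y)=0$, which includes the case $x=y$, and they \emph{cross} otherwise. Two distinct disjoint curves form a \emph{nonseparating pair} if their union has connected complement.

Subsurfaces are closed subsets bounded by finitely many curves. The nonseparating curves of a connected subsurface $R$ of positive genus \emph{fill} it: a curve disjoint from all of them can be isotoped off $R$.

\begin{Def}[\sc Simple subsurfaces and traces]
A connected subsurface $U$ is \emph{simple} if $\partial U$ is connected and both $U$ and the closure $U^{c}$ of its complement have positive genus. We write $X(U)$ for the set of elements of $X$ contained in $U$. Arcs in $U$ are essential and properly embedded, and their endpoints may slide along $\partial U$. An \emph{arc system} is a finite family of disjoint arcs, parallel copies being allowed. If a curve $\delta$ crosses $\partial U$, its \emph{trace} on $U$ is the arc system $\delta\cap U$, taken in minimal position with $\partial U$.
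\end{Def}

\begin{Lema}\label{L:close}
Let $U$ be simple with $U^{c}$ of infinite genus, and let $\mu$ be a nonempty arc system in $U$. There is $\delta\in X$ with trace $\mu$ such that $U^{c}\setminus\delta$ is connected. It satisfies $i(\delta,y)=i(\mu,y)$ for every curve $y\subset U$.
\end{Lema}
\begin{proof}
Any two boundary points of a connected surface of positive genus are joined by a nonseparating arc, and cutting along this arc lowers the genus by at most one. So the endpoints of $\mu$ can be joined in $U^{c}$, according to any pairing, by disjoint arcs with connected complement. Choose a pairing that produces a single curve $\delta$. This curve forms no bigon with $\partial U$, so a bigon between $\delta$ and $y$ would lie in $U$.
\end{proof}

For a compact simple subsurface $\Sigma$, we denote by $K(\Sigma,\mu)$ the set of all $\delta\in X$ with trace $\mu$ for which $\Sigma^{c}\setminus\delta$ is connected. We set $K(\Sigma,\emptyset)=X(\Sigma^{c})$.

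\begin{Lema}\label{L:coord}
For every finite set $F$ of curves there are a simple subsurface $V$ containing them, with $V^{c}$ of infinite genus, and an arc system $\mu$ in $V$ such that the numbers $i(\mu,y)$, $y\in F$, are positive and distinct.
\end{Lema}
\begin{proof}
Choose $V$, and a compact connected subsurface of $V$ containing $\partial V$, so that the curves of $F$ lie in the latter and are not peripheral in it. A maximal family of disjoint nonparallel arcs with endpoints on $\partial V$ cuts this subsurface into hexagons and annuli. The intersection numbers with these arcs are normal coordinates, so they give distinct nonzero vectors for the curves of $F$. Assign generic positive multiplicities to the arcs.
\end{proof}

Let $T$ be a one-holed torus, and identify $X(T)$ with the primitive vectors of $\Z^{2}$ up to sign. Each arc of $T$ is disjoint from exactly one element of $X(T)$, called its \emph{slope}. The slopes of a curve $x$ are those of the arcs of its trace, or $x$ itself if $x\in X(T)$.

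\begin{Lema}\label{L:torus}
Let $x$ be a curve. The function $v\mapsto i(x,v)$ on $X(T)$ agrees with an integral linear form on each closed sector whose interior contains no slope of $x$. Moreover, there is a sign $\epsilon$ such that
\begin{equation}\label{E:quadrant}
i(x,(p,\epsilon r))=p\,i(x,(1,0))+r\,i(x,(0,1))
\end{equation}
for all primitive $(p,r)\in\N^{2}$. If $x$ is disjoint from $(0,1)$, both signs work.
\end{Lema}
\begin{proof}
If the slopes $u_{j}$ of $x$ have multiplicities $w_{j}$, then $i(x,v)=\sum_{j}w_{j}|\det(u_{j},v)|$. Distinct slopes of disjoint arcs have determinant $\pm1$. Hence $x$ cannot have slopes in both open quadrants of the right half plane.
\end{proof}

We write $\tau_{b}$ for the Dehn twist about $b$. If $i(\theta,\eta)=1$, then (\ref{E:quadrant}) shows that for every curve $x$ there is a sign $\epsilon$ with
\begin{equation}\label{E:twist}
i(x,\tau_{\theta}^{\epsilon p}\eta)=p\,i(x,\theta)+i(x,\eta)\qquad\text{for all }p\geq0,
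\end{equation}
and that both signs work when $x$ is disjoint from $\eta$.

The next lemma recovers a curve from two overlapping traces.

\begin{Lema}\label{L:glue}
Let $\Sigma'\subset\mathrm{int}\,\Sigma$ be compact simple subsurfaces. Let $\delta$ be a curve whose traces on $\Sigma$ and on $\Sigma'$ are single arcs, with $\Sigma\setminus(\Sigma'\cup\delta)$ connected. If the traces of a curve $\delta'$ on $\Sigma$ and on $\Sigma'^{c}$ are positive multiples of those of $\delta$, then $\delta'=\delta$.
\end{Lema}
\begin{proof}
Use geodesic representatives in a complete hyperbolic metric, and call the lifts of $\partial\Sigma$ and $\partial\Sigma'$ to the universal cover \emph{walls}. Fix a lift $\ell$ of $\delta'$. Each segment of $\ell$ that projects onto an arc of one of the two traces meets four consecutive walls. By hypothesis, these four walls are crossed consecutively by some lift of $\delta$. Two successive segments have two walls in common, and the region between them covers $\Sigma\setminus\Sigma'$.

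At most one lift of $\delta$ crosses such a pair of walls. Indeed, no nontrivial deck transformation preserves both walls, and the two arcs of $\delta$ in $\Sigma\setminus\Sigma'$ are not parallel, since their complement is connected. Therefore a single lift of $\delta$ crosses all the walls crossed by $\ell$. It has the same endpoints at infinity as $\ell$.
\end{proof}

\subsection{Mapping classes}

The group $\MCG{S}$ consists of the isotopy classes of all homeomorphisms of $S$. For a compact simple subsurface $\Sigma$, we write $\Mod{\Sigma}$ for the subgroup of classes supported in $\Sigma$. In genus at least $2$ it is generated by the twists about the Humphries curves, which are nonseparating \cite[\S4.4]{FM}. The action of $\MCG{S}$ on $X$ is faithful (the short proof is in \S\ref{SS:inj}), and we regard mapping classes as permutations of $X$. A permutation is said to \emph{fix} a set if it fixes each of its elements.

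We use the Alexander method \cite[\S2.3]{FM}, \cite{HMV19} in the following form. Let $R$ be a subsurface with nonempty boundary whose components have genus at least $2$. A mapping class that fixes the nonseparating curves of each component has a representative that is the identity on $R$. We also use that $i(\tau_{b}^{n}x,y)\to\infty$ as $|n|\to\infty$ whenever $x$ and $y$ both cross $b$ \cite[Proposition 3.4]{FM}.

The \emph{loop graph} of a simple subsurface has its arcs as vertices, and an edge for each pair of distinct disjoint arcs. After collapsing the boundary to a base point, \cite[Theorem 1]{SC} gives the following.

\begin{Teo}[Schaffer-Cohen]\label{T:loop}
Every automorphism of the loop graph of a simple subsurface of infinite type is induced by a homeomorphism of that subsurface.
\end{Teo}

\begin{Lema}\label{L:commute}
Let $\Sigma$ be compact and simple, of genus at least $2$. A permutation $\chi$ of $X$ that commutes with $\Mod{\Sigma}$ fixes $X(\Sigma)$.
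\end{Lema}
\begin{proof}
For $a\in X(\Sigma)$, the permutation $\chi$ preserves the fixed set of $\tau_{a}$, which is the set of curves disjoint from $a$. So for $b\in X(\Sigma)$ the curve $\chi(b)$ is disjoint from the nonseparating curves of $\Sigma\setminus b$, and it crosses some curve of $\Sigma$. The only such curve is $b$.
\end{proof}

\subsection{Sets of integers}

We write $c:\N\to\{0,1\}$ for the indicator function of $A$. Thus $\Aut{\NA}$ is the group of permutations of $X$ that preserve $c(i(x,y))$.

\begin{Def}[\sc Anchored sets]\label{D:anch}
The set $A$ is \emph{anchored} if there are $k\in\N$ and a finite set $P$ of primitive vectors of $\N^{2}$ such that no integers $u\geq0$, $t\geq1$ satisfy
\[
c(up+tr)=c(kp)\qquad\text{for all }(p,r)\in P.
\]
\end{Def}

\begin{Lema}\label{L:sets}
Every nonempty set without arbitrarily long arithmetic progressions is anchored. The following sets are anchored and not self-similar: every eventually periodic set that is not periodic, the squares, the powers of two and the primes.
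\end{Lema}
\begin{proof}
If $A$ has no progression of length $L$, take $k\in A$ and $P=\{(1,r):0\leq r<L\}$.

Suppose that $A$ has eventual period $q$ but is not periodic. Let $m$ be the largest integer with $c(m)\neq c(m+q)$. Take $k=1$, $r=1+m(m+q)$ and $P=\{(m,r),(m+q,r)\}$. For $t\geq1$, the two numbers $up+tr$ exceed $m$ and are congruent modulo $q$. So $c$ takes the same value on them, and $A$ is anchored. If $c(Kn+e)=c(n)$ for all $n$, then by iterating we may assume $e>m$. This gives $c(m)=c(Km+e)=c(K(m+q)+e)=c(m+q)$, a contradiction.

The squares contain no progression of length four, by a classical theorem of Fermat and Euler, and the powers of two contain none of length three. If $Kx^{2}+e$ were a square for every $x$, then comparing $x$ with $2x$ would give infinitely many solutions of $4y^{2}-z^{2}=3e$, which is impossible. For large $j$ the number $2^{j}K+e$ has the same $2$-adic valuation as $e$, so it is not a power of two.

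For the primes take $k=1$ and $P=\{(2,1),(2,3),(3,2),(3,4),(3,1),(3,5)\}$. Each nonzero class of $(\Z/2)^{2}$ occurs twice in $P$, and $up+tr$ is even on one of these classes. If $t\geq1$ we would get two different even primes. Finally, if a prime $\ell$ does not divide $K$, then $n\mapsto Kn+e$ permutes $\Z/\ell$, so the orbit of $\ell$ contains a larger multiple of $\ell$.
\end{proof}

\section{Groups of permutations of curves}\label{S:crit}

In this section $G$ is a group of permutations of $X$ that contains $\MCG{S}$ and satisfies the following three conditions.
\begin{enumerate}
\item[(D1)] Let $\delta,\eta$ be a nonseparating pair, and let $\theta$ cross each of them once. If $\psi\in G$ fixes $\tau_{\theta}^{p}\eta$ for all $p\in\Z$, then $\psi\delta$ is disjoint from $\eta$ and crosses $\theta$.
\item[(D2)] Let $\Sigma$ be compact and simple, of genus $4$. Let $\delta,\gamma$ be disjoint curves whose traces on $\Sigma$ are single arcs $\alpha,\beta$, with $\Sigma\setminus(\alpha\cup\beta)$ connected. Suppose that $\psi\in G$ satisfies $\psi(g\delta)=g\psi(\delta)$ for all $g\in\Mod{\Sigma}$, and that the traces of $\psi\delta,\psi\gamma$ are positive multiples of $\alpha,\beta$. Then $\psi\delta$ and $\psi\gamma$ are disjoint.
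\item[(D3)] Let $T$ be a one-holed torus, $b\in X(T)$, and $\beta$ the arc of slope $b$. There are $k\in\N$ and a finite set $F\subset X$ such that every $\psi\in G$ that fixes $F$ sends each curve of $K(T,k\beta)$ to a curve disjoint from $b$.
\end{enumerate}

\begin{Teo}\label{T:crit}
Under these conditions, $G=\MCG{S}$.
\end{Teo}

We first draw two consequences from (D1). We then treat the elements of $G$ that fix the curves of a subsurface, and finally reduce the general case to this one.

\begin{Lema}\label{L:trace}
Let $U$ be simple, of genus at least $2$, and let $\psi\in G$ fix $X(U)$. If the trace of $\delta$ on $U$ is a single nonseparating arc $\alpha$, then the trace of $\psi\delta$ is a positive multiple of $\alpha$.
\end{Lema}
\begin{proof}
Let $\eta$ be a nonseparating curve of $U\setminus\alpha$. Then $\delta,\eta$ is a nonseparating pair, and some $\theta\subset U$ crosses each of them once. By (D1), $\psi\delta$ is disjoint from $\eta$ and is not contained in $U^{c}$. Since the curves $\eta$ fill $U\setminus\alpha$, the part of $\psi\delta$ in $U$ lies in the pair of pants that is a neighborhood of $\alpha\cup\partial U$. So either its trace is a positive multiple of $\alpha$, or $\psi\delta$ is one of the two boundary curves of this pair of pants other than $\partial U$. These two curves belong to $X(U)$ and are fixed by $\psi$, so neither is $\psi\delta$.
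\end{proof}

\begin{Lema}\label{L:outside}
Let $\Sigma$ be compact and simple. If $\chi\in G$ fixes $K(\Sigma,\mu)$ for some arc system $\mu$, then $\chi$ fixes $X(\Sigma^{c})$.
\end{Lema}
\begin{proof}
We may assume $\mu\neq\emptyset$. Let $\delta\in X(\Sigma^{c})$, and let $E$ be the set of those $\eta\in K(\Sigma,\mu)$ that are disjoint from $\delta$ and for which $\Sigma^{c}\setminus(\delta\cup\eta)$ is connected. The proof of lemma \ref{L:close} shows that $E$ is nonempty. For $\eta\in E$, the pair $\delta,\eta$ is nonseparating and some $\theta\subset\Sigma^{c}$ crosses each of its curves once. All the curves $\tau_{\theta}^{p}\eta$ belong to $K(\Sigma,\mu)$. By (D1), $\chi\delta$ is disjoint from $\eta$ and is not contained in $\Sigma$.

Let $\sigma$ be a nonseparating curve of $\Sigma^{c}\setminus\delta$. By change of coordinates, $\sigma$ crosses some $\eta\in E$. Since $\chi\delta$ is disjoint from all the curves $\tau_{\sigma}^{n}\eta\in E$, it is disjoint from $\sigma$. The curves $\sigma$ fill $\Sigma^{c}\setminus\delta$, so $\chi\delta=\delta$.
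\end{proof}

\begin{Prop}\label{P:local}
Let $\Sigma$ be compact and simple, of genus $6$. If $\psi\in G$ fixes $X(\Sigma)$, then $\psi$ is a mapping class.
\end{Prop}
\begin{proof}
Choose a simple subsurface $\Sigma_{0}\subset\mathrm{int}\,\Sigma$ of genus $4$. Let $Y\subset X$ be the set of curves whose trace on $\Sigma_{0}$ is a single nonseparating arc. Each $\delta\in Y$ has an \emph{outer arc}, its trace on $\Sigma_{0}^{c}$. Every arc of $\Sigma_{0}^{c}$ arises in this way. Two curves of $Y$ have the same outer arc exactly when they lie in the same $\Mod{\Sigma_{0}}$-orbit.

\medskip\noindent
\emph{Step 1: $\psi(g\delta)=g\psi(\delta)$ for all $\delta\in Y$ and $g\in\Mod{\Sigma_{0}}$.}

Let $\alpha$ be the trace of $\delta$ on $\Sigma_{0}$. Suppose first that $g=\tau_{b}^{\pm1}$, where $b\in X(\Sigma_{0})$ and $i(\alpha,b)\leq1$. If $i(\alpha,b)=0$, then $g$ fixes $\delta$, and it fixes $\psi\delta$ by lemma \ref{L:trace}.

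If $i(\alpha,b)=1$, choose a curve $a\subset\Sigma_{0}\setminus\alpha$ that crosses $b$ once, with $\Sigma_{0}\setminus(\alpha\cup a\cup b)$ connected. Let $T$ be a regular neighborhood of $a\cup b$, let $\beta$ be its arc of slope $b$, and put $\chi=\psi^{-1}g^{-1}\psi g$. For $\gamma\in K(T,\beta)$, condition (D1) with $\eta=b$ and $\theta=a$ shows that $\psi\gamma$ is disjoint from $b$. So $g$ fixes both $\gamma$ and $\psi\gamma$, and $\chi\gamma=\gamma$. By lemma \ref{L:outside}, $\chi$ fixes $X(T^{c})$. It also fixes $X(\Sigma_{0})$. The traces of $\delta$ on $\Sigma_{0}$ and on $T^{c}$ are single nonseparating arcs, so lemmas \ref{L:trace} and \ref{L:glue} give $\chi\delta=\delta$, as required.

For general $g$ we use an induction in the style of Putman \cite{Put}. Place the Humphries curves of $\Sigma_{0}$ so that each crosses $\alpha$ at most once. Suppose that the equality holds for $g$ and $\delta$, and let $b$ be a Humphries curve. We have $g\tau_{b}^{\pm1}=\tau_{gb}^{\pm1}g$ and $i(g\alpha,gb)\leq1$. The case already treated, applied to $g\delta$, then gives the equality for $g\tau_{b}^{\pm1}$ and $\delta$.

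\medskip\noindent
\emph{Step 2: $\psi(Y)\subset Y$.}

Let $\delta\in Y$ have trace $\alpha$. By lemma \ref{L:trace}, $\psi\delta$ has trace $k\alpha$ for some $k\geq1$, and we must show that $k=1$. Take three parallel copies of the outer arc of $\delta$. Close them up by disjoint arcs $\alpha_{1},\alpha_{2},\alpha_{3}$ whose union does not separate $\Sigma_{0}$. We obtain disjoint curves $g_{j}\delta$, with $g_{j}\in\Mod{\Sigma_{0}}$ and $j=1,2,3$. By step 1 and (D2), the curves $x_{j}=g_{j}\psi\delta$ are pairwise disjoint. Their traces on $\Sigma_{0}$ are $k\alpha_{j}$, and their traces on $\Sigma_{0}^{c}$ are all the same.

Realize the $x_{j}$ disjointly and in minimal position with $\partial\Sigma_{0}$. Their points on $\partial\Sigma_{0}$ fall into six \emph{blocks}, each made of $k$ consecutive points of a single curve. Choose an arc of the common outer trace, and let $w\leq k$ be its multiplicity. Its $3w$ copies form a band. One end of this band is an interval of $\partial\Sigma_{0}$ that contains exactly $w$ points of each $x_{j}$. As all three curves occur in it, this interval contains an entire block, say of $x_{1}$. Hence $w=k$. So the $k$ outer arcs of $x_{1}$ are parallel, and they join one block of $x_{1}$ to the other. Together with the band of inner arcs they form an annulus, in which $x_{1}$ consists of $k$ parallel copies of the core. Since $x_{1}$ is connected, $k=1$.

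\medskip\noindent
\emph{Step 3: $\psi$ agrees on $X(\Sigma^{c})$ with a homeomorphism that is the identity on $\Sigma$.}

By steps 1 and 2, applied to $\psi$ and $\psi^{-1}$, the permutation $\psi$ induces a bijection of the set of arcs of $\Sigma_{0}^{c}$. Two disjoint arcs can be closed up by disjoint arcs whose union does not separate $\Sigma_{0}$. So by (D2) this bijection and its inverse preserve disjointness. By theorem \ref{T:loop}, it is induced by a homeomorphism $h$ of $\Sigma_{0}^{c}$.

Since $\psi$ fixes $X(\Sigma)$, the homeomorphism $h$ fixes every arc contained in $\Sigma\setminus\Sigma_{0}$. Hence it preserves this genus $2$ subsurface up to isotopy and, by normal coordinates, fixes its curves. By the Alexander method we may take $h$ to be the identity there. Extend it by the identity on $\Sigma_{0}$.

Choose an arc $\alpha$ of $\Sigma$ that meets $\Sigma_{0}$ in a single nonseparating arc, with $\Sigma\setminus(\Sigma_{0}\cup\alpha)$ connected. For $\delta\in K(\Sigma,\alpha)$, the curve $h^{-1}\psi\delta$ has the same outer arc as $\delta$, and its trace on $\Sigma$ is a positive multiple of $\alpha$ by lemma \ref{L:trace}. By lemma \ref{L:glue} it equals $\delta$. Lemma \ref{L:outside} now shows that $h^{-1}\psi$ fixes $X(\Sigma^{c})$.

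\medskip\noindent
\emph{Step 4: conclusion.}

By step 3 we may assume that $\psi$ fixes $X(\Sigma)\cup X(\Sigma^{c})$. Choose compact simple subsurfaces $\Sigma_{n}$, $n\geq1$, of genus $6$, that are disjoint from $\Sigma$ and leave every compact set. By step 3 applied to $\Sigma_{n}$, the permutation $\psi$ agrees on $X(\Sigma_{n}^{c})$ with a homeomorphism $h_{n}$ that is the identity on $\Sigma_{n}$. This homeomorphism fixes the nonseparating curves of $\Sigma$ and of $S\setminus(\Sigma\cup\Sigma_{n})$. So it is a product of twists about $\partial\Sigma$ and $\partial\Sigma_{n}$, and $\psi=\tau_{\partial\Sigma}^{k_{n}}$ on $X(\Sigma_{n}^{c})$ for some integer $k_{n}$. Every curve of $X$ lies in $X(\Sigma_{n}^{c})$ for all large $n$. Applying this to one curve that crosses $\partial\Sigma$, we see that $k_{n}$ is eventually constant. Therefore $\psi$ is a power of $\tau_{\partial\Sigma}$.
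\end{proof}

\begin{Lema}\label{L:finite}
There is a finite set $F\subset X$ such that every element of $G$ that fixes $F$ is an orientation-preserving mapping class.
\end{Lema}
\begin{proof}
We first find, for each $b\in X$, a finite set $F_{b}$ such that every $\psi\in G$ fixing $F_{b}$ commutes with $\tau_{b}$. Choose $a$ with $i(a,b)=1$, a regular neighborhood $T$ of $a\cup b$, and $y\in X$ crossing $\partial T$. Let $F_{b}$ consist of the set given by (D3), the curves $a,b,y$, and their images under $\tau_{b}$.

If $\psi$ fixes $F_{b}$, then $\chi=\psi^{-1}\tau_{b}^{-1}\psi\tau_{b}$ fixes $K(T,k\beta)$ and the curves $a,b,y$. By lemma \ref{L:outside} it fixes $X(T^{c})$. By proposition \ref{P:local} it is then a mapping class, which is supported in $T$. Since it fixes $a$ and $b$, it equals $(\tau_{a}\tau_{b})^{3j}$ for some $j$. Its square $\tau_{\partial T}^{j}$ fixes $y$, so $j=0$.

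Now let $\Sigma$ be compact and simple, of genus $6$, and let $F$ be the union of the sets $F_{b}$ over its Humphries curves. An element that fixes $F$ commutes with $\Mod{\Sigma}$, so it fixes $X(\Sigma)$ by lemma \ref{L:commute}. By proposition \ref{P:local} it is a mapping class, and it is the identity on $\Sigma$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{T:crit}.}
Let $\phi\in G$, and let $F$ be as in lemma \ref{L:finite}. Choose a compact simple subsurface $W$ of genus $7$ disjoint from $\phi(F)$. For $g\in\Mod{W}$, the element $\rho(g)=\phi^{-1}g\phi$ fixes $F$, so it is an orientation-preserving mapping class. For $b\in X(W)$ put
\[
\bar b=\phi^{-1}(b),\qquad \xi_{b}=\phi\,\tau_{\bar b}\,\phi^{-1}\in G.
\]
Since $\rho(g)$ sends $\bar b$ to $\overline{gb}$, we have $g\xi_{b}g^{-1}=\xi_{gb}$.

In particular, $\xi_{b}$ commutes with all the mapping classes supported in $W\setminus b$. By lemma \ref{L:commute} it fixes the nonseparating curves of a simple subsurface of genus $6$, so it is a mapping class by proposition \ref{P:local}. It commutes with the twists about the curves of $W\setminus b$, and therefore fixes these curves. Hence $\xi_{b}=\tau_{b}^{k}h$, where $h$ is the identity on $W$. Here $k\neq0$, for otherwise $\xi_{gb}=\xi_{b}$ for all $g$, whereas distinct curves have distinct twists.

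Choose $z\subset W$ crossing $b$. If $\xi_{b}$ fixes $y$, then $i(y,z)=i(\xi_{b}^{n}y,z)=i(\tau_{b}^{kn}y,z)$ for all $n$, so $y$ is disjoint from $b$. Thus $\phi$ sends curves disjoint from $\bar b$ to curves disjoint from $b$. Consequently the mapping class $\rho(\tau_{b})$ fixes every element of $X$ disjoint from $\bar b$, and
\[
\rho(\tau_{b})=\tau_{\bar b}^{\,l}
\]
for some $l\neq0$. The twists $\tau_{b}$ are conjugate in $\Mod{W}$, so $l$ does not depend on $b$.

If $a,b\in X(W)$ are disjoint, then $\rho(\tau_{b})$ fixes $\bar a$, so $\bar a$ and $\bar b$ are disjoint. If $i(a,b)=1$, then $\tau_{a}\tau_{b}(a)=b$, and so $\tau_{\bar b}^{\,l}(\bar a)=\tau_{\bar a}^{-l}(\bar b)$. Since $\bar a\neq\bar b$, these two curves cross. Intersecting both sides with $\bar a$ gives $|l|\,i(\bar a,\bar b)^{2}=i(\bar a,\bar b)$. Hence $|l|=i(\bar a,\bar b)=1$.

Let $a_{1},\ldots,a_{12}$ be a chain in $W$: consecutive curves cross once, and the others are disjoint. Its regular neighborhood $\Sigma$ is simple, of genus $6$. The curves $\bar a_{j}$ also form a chain. We are free to replace $\phi$ by $\phi f$, where $f$ is a homeomorphism. Using first an orientation-reversing homeomorphism if necessary, and then change of coordinates, we arrange that $l=1$ and $\bar a_{j}=a_{j}$ for all $j$.

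Let $d,d'$ bound a regular neighborhood of $a_{1}\cup a_{2}\cup a_{3}$. Applying $\rho$ to the chain relation $(\tau_{a_{1}}\tau_{a_{2}}\tau_{a_{3}})^{4}=\tau_{d}\tau_{d'}$ gives $\{\bar d,\bar d'\}=\{d,d'\}$. The hyperelliptic involution of $\Sigma$ that preserves each $a_{j}$ exchanges $d$ and $d'$, and it extends to $S$ by a half twist along $\partial\Sigma$. So we may also assume that $\bar d=d$. Now $\phi$ commutes with the twists about $a_{1},\ldots,a_{12},d$, which are the Humphries generators of $\Mod{\Sigma}$. By lemma \ref{L:commute} and proposition \ref{P:local}, $\phi$ is a mapping class.\qed

\section{Proof of the main results}

\subsection{Injectivity}\label{SS:inj}

The map $\Psi_{A}$ is injective for every $A$. Indeed, suppose that a mapping class $h$ fixes $X$. Then $i(\delta,hy)=i(\delta,y)$ for all $\delta\in X$ and all curves $y$. Lemmas \ref{L:coord} and \ref{L:close} show that $hy=y$. A mapping class that fixes every curve of $S$ is trivial \cite{HMV19}.

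\subsection{Surjectivity}

We verify (D1), (D2) and (D3) for $G=\Aut{\NA}$. Periodic sets are self-similar, and they need a separate argument.

\subsubsection{Proof of theorem \ref{T:sparse}}

Condition (D2) will come from the following formula.

\begin{Lema}\label{L:linear}
Let $\Sigma,\alpha,\beta$ be as in \textup{(D2)}. There is a curve $\sigma\subset\Sigma$ such that, whenever curves $x$ and $y$ have traces $k\alpha$ and $l\beta$ with $k,l\geq1$,
\[
i(\tau_{\sigma}^{n}x,y)=kln+i(x,y)\qquad\text{for all }n\geq0.
\]
\end{Lema}
\begin{proof}
The surface $\Sigma\setminus(\alpha\cup\beta)$ has genus at least $2$. So we can choose $\sigma$ crossing each of $\alpha,\beta$ once, in such a way that $R=\Sigma\setminus(\alpha\cup\beta\cup\sigma)$ is connected. The Euler characteristic of $R$ is $-3$.

Draw $x$ and $y$ close to $\alpha$ and $\beta$ in $\Sigma$, and remove all bigons contained in $\Sigma^{c}$ by an isotopy supported there. Let $e$ be the number of crossings that remain. Twisting $x$ a total of $n$ times in a thin annulus around $\sigma$ creates $kln$ new crossings. The two curves now cut $\Sigma$ into one region containing a copy of $R$, and quadrilaterals that have two sides on the same curve.

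An innermost bigon between the two curves would meet $\Sigma$. Since neither curve forms a bigon with $\partial\Sigma$, each of its components in $\Sigma$ would be a disc with exactly one side on each curve. There is no such region. Hence $i(\tau_{\sigma}^{n}x,y)=kln+e$, and taking $n=0$ gives $e=i(x,y)$.
\end{proof}

Suppose that $A$ is anchored and not self-similar. In particular, $c$ is not constant.

In the situation of (D1), put $u=i(\psi\delta,\theta)$ and $t=i(\psi\delta,\eta)$. Applying (\ref{E:twist}) to $\psi\delta$ and to $\delta$, we obtain $c(up+t)=c(p)$ for all $p\geq0$. Thus $u\neq0$ because $c$ is not constant, and $t=0$ because $A$ is not self-similar.

In the situation of (D2), let $\psi\delta$ and $\psi\gamma$ have traces $k\alpha$ and $l\beta$. Lemma \ref{L:linear} gives, for all $n\geq0$,
\[
c(n)=c\big(i(\tau_{\sigma}^{n}\delta,\gamma)\big)=c\big(i(\tau_{\sigma}^{n}\psi\delta,\psi\gamma)\big)=c\big(kln+i(\psi\delta,\psi\gamma)\big).
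\]
Hence $i(\psi\delta,\psi\gamma)=0$.

For (D3), take $k$ and $P$ from definition \ref{D:anch}, and coordinates on $T$ with $b=(0,1)$. Let $F=\{(p,\pm r):(p,r)\in P\}$. A curve $\delta\in K(T,k\beta)$ satisfies $i(\delta,(p,\pm r))=kp$. If $\psi$ fixes $F$, then (\ref{E:quadrant}) gives $c(up+tr)=c(kp)$ on $P$, where $u=i(\psi\delta,(1,0))$ and $t=i(\psi\delta,b)$. Hence $t=0$.

Theorem \ref{T:crit} shows that $\Psi_{A}$ is surjective, and the examples are provided by lemma \ref{L:sets}.\qed

\subsubsection{Periodic sets}

We now assume that $A$ is periodic, with least period $q\geq3$, and regard $c$ as a function on $\Z/q$. All congruences are modulo $q$. No nonzero element of $\Z/q$ is a period of $c$. In particular, if $c(un+z)=c(n)$ for all $n$, then $u$ is a unit, and $z$ is determined by $u$.

\begin{Def}[\sc Linked pairs]
For $x,y\in X$ let
\[
D(x,y)=\{\delta\in X: c(i(\delta,x))\neq c(i(\delta,y))\}.
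\]
A sequence $x_{m}\in X\setminus\{b\}$ \emph{converges} to $b$ if each $\delta$ lies in $D(b,x_{m})$ for only finitely many $m$. An ordered pair $(a,b)$ in $X$ is \emph{linked} if there are $\gamma\in X\setminus\{a\}$ and a sequence $x_{m}$ converging to $b$ such that $D(a,\gamma)\cap D(b,x_{m})=\emptyset$ for all $m$.
\end{Def}

Automorphisms of $\NA$ preserve the set of linked pairs.

\begin{Prop}\label{P:linked}
If $a$ and $b$ cross, then $(a,b)$ is linked. If $a,b$ is a nonseparating pair, then $(a,b)$ is not linked.
\end{Prop}

The second assertion requires two lemmas.

\begin{Lema}\label{L:residue}
If $x_{m}$ converges to $b$ and $\eta,b$ is a nonseparating pair, then $i(x_{m},\eta)\equiv0$ for all large $m$.
\end{Lema}
\begin{proof}
Choose a one-holed torus disjoint from $\eta\cup b$, and let $\eta'$ be one of its four curves $(1,0)$, $(0,1)$, $(1,\pm1)$. Some curve $\theta$ crosses each of $\eta,\eta',b$ once. For large $m$, none of the curves $\tau_{\theta}^{p}\eta$, $\tau_{\theta}^{p}\eta'$ with $|p|\leq q$ lies in $D(b,x_{m})$. With $u=i(x_{m},\theta)$, formula (\ref{E:twist}) then gives
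\[
c\big(up+i(x_{m},\eta)\big)=c(p)=c\big(up+i(x_{m},\eta')\big)\qquad\text{for all }p\in\Z/q.
\]
So the four numbers $i(x_{m},\eta')$ are all congruent to $t=i(x_{m},\eta)$. By (\ref{E:quadrant}), one of them is the sum of two others. Hence $t\equiv2t$.
\end{proof}

Let $V$ be simple and $b\in X(V)$. A \emph{tethering} of $b$ is an arc $e_{0}$ of $V$ that crosses $b$ once; its two halves join $\partial V$ to the two sides of $b$. A regular neighborhood $N$ of $b\cup e_{0}$ is an annulus, whose frontier in $V$ consists of two arcs $f_{1},f_{2}$. Put $e_{k}=\tau_{b}^{k}e_{0}$. For each $k$, the four arcs $e_{k},e_{k+1},f_{1},f_{2}$ can be realized disjointly, and they cut $N$ into two hexagons. Their intersection numbers with $b$ are $1,1,0,0$.

A curve $y\subset V$ other than $b$ meets $N$ in $s=i(y,b)$ arcs from $f_{1}$ to $f_{2}$, and in $r_{j}$ arcs from $f_{j}$ to itself, for $j=1,2$. Each arc of the second kind crosses every $e_{k}$ once. So there is an integer $t$, equal to zero if $s=0$, such that
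\begin{equation}\label{E:annulus}
i(y,e_{k})=|t-ks|+r_{1}+r_{2},\qquad i(y,f_{j})=s+2r_{j}.
\end{equation}
In particular, for every curve $y\subset V$, including $y=b$,
\begin{equation}\label{E:difference}
i(y,e_{k+1})-i(y,e_{k})=i(y,b)\qquad\text{for all large }k.
\end{equation}

\begin{Lema}\label{L:corner}
Fix a tethering of $b$ and a curve $y\subset V$ other than $b$. There is $k$ with the following property. For every $z\in\Z/q$, some system $\mu$ of copies of $e_{k},e_{k+1},f_{1},f_{2}$ satisfies $c(i(\mu,y)+z)\neq c(i(\mu,b))$.
\end{Lema}
\begin{proof}
Suppose that the property fails for $k$, and let $z$ witness the failure. Taking multiples of $e_{k}$ shows that $u=i(y,e_{k})$ is a unit. Now add one copy of $e_{k+1}$, or of $f_{j}$, to these multiples. It follows that $i(y,e_{k+1})-u$ and $i(y,f_{j})$ are periods of $c$, so they are congruent to $0$.

If the property fails for every $k$, then $i(y,f_{j})\equiv0$, and $i(y,e_{k})\equiv u$ for all $k$, with a single unit $u$. By (\ref{E:difference}) we have $s\equiv0$, and then $2r_{1}\equiv2r_{2}\equiv0$. Letting $k\to\pm\infty$ in (\ref{E:annulus}) gives
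\[
t+r_{1}+r_{2}\equiv u\equiv-t+r_{1}+r_{2}.
\]
Thus $2u\equiv0$. This is impossible, since $u$ is a unit and $q\geq3$.
\end{proof}

\noindent\textbf{Proof of proposition \ref{P:linked}.}
Suppose that $a$ and $b$ cross. Choose a one-holed torus in which $a=(0,1)$, and put $\gamma_{n}=(q,qn+1)$. Let $Z_{n}(a)$ be the set of curves of $X$ that have a slope $(p,r)$ with $p\geq1$ and $r>np$. The vectors $\gamma_{n}$ and $a$ are congruent, so lemma \ref{L:torus} gives $D(a,\gamma_{n})\subset Z_{n}(a)$. The sets $Z_{n}(a)$ decrease and have empty intersection, so $\gamma_{n}$ converges to $a$. Define $x_{m}$ and $Z_{m}(b)$ for $b$ in the same way.

Fix a complete hyperbolic metric. A geodesic in $Z_{n}(a)$ contains a segment that winds around $a$ a number of times tending to infinity with $n$. For large $n$, it therefore passes close to any given point of $a$, in a direction close to that of $a$. The same holds for $b$. At a crossing of $a$ and $b$, a simple geodesic cannot do both. Hence $Z_{n}(a)\cap Z_{n}(b)=\emptyset$ for some $n$. The curve $\gamma_{n}$ and the sequence $(x_{m})_{m\geq n}$ show that $(a,b)$ is linked.

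Now let $a,b$ be a nonseparating pair, let $\gamma\neq a$, and let $x_{m}$ converge to $b$. We construct a curve in $D(a,\gamma)\cap D(b,x_{m})$ for large $m$.

Choose a simple subsurface $V_{1}$ containing $a,b,\gamma$, with complement of infinite genus. Choose a tethering of $a$ in $V_{1}$ that avoids $b$, and apply lemma \ref{L:corner} to $a$ and $\gamma$. Close up the four resulting arcs separately, by disjoint arcs whose union does not separate $V_{1}^{c}$. We obtain disjoint curves $\eta_{1},\ldots,\eta_{4}$, all disjoint from $b$, such that for every $z$ there are integers $0\leq w_{j}<q$ with
\begin{equation}\label{E:first}
c\Big(z+\sum_{j}w_{j}\,i(\eta_{j},\gamma)\Big)\neq c\Big(\sum_{j}w_{j}\,i(\eta_{j},a)\Big).
\end{equation}
Each region into which $a$, $b$ and the four arcs cut $V_{1}$ meets $\partial V_{1}$. Hence the complement of $a\cup b\cup\eta_{1}\cup\cdots\cup\eta_{4}$ in $S$ is connected. By lemma \ref{L:residue}, we can fix $x=x_{m}$ with $i(\eta_{j},x)\equiv0$ for all $j$.

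Choose a simple subsurface $V_{2}$ containing $a,b,\gamma,x$ and the $\eta_{j}$, with complement of infinite genus. In $V_{2}$, choose a tethering of $b$ that avoids $a$ and the $\eta_{j}$. Lemma \ref{L:corner} gives an arc system $\mu$, disjoint from $a$ and the $\eta_{j}$, with
\begin{equation}\label{E:second}
c(i(\mu,x))\neq c(i(\mu,b)).
\end{equation}
Choose the $w_{j}$ in (\ref{E:first}) for $z=i(\mu,\gamma)$.

The union of $b$, its tethering and the $\eta_{j}$ does not separate $V_{2}$. So the $\eta_{j}$ have tetherings whose annuli are disjoint from one another and from $\mu$. Denote the corresponding arcs by $e^{j}_{k}$, and for large $k$ put
\[
\nu=\mu+\sum_{j}\big(w_{j}\,e^{j}_{k+1}+(q-w_{j})\,e^{j}_{k}\big).
\]
Let $\delta\in X$ be the curve with trace $\nu$ given by lemma \ref{L:close}. By (\ref{E:difference}),
\[
i(\delta,y)\equiv i(\mu,y)+\sum_{j}w_{j}\,i(\eta_{j},y)\qquad\text{for }y\in\{a,b,\gamma,x\}.
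\]
Since $i(\mu,a)=0$, inequality (\ref{E:first}) says that $\delta\in D(a,\gamma)$. Since $i(\eta_{j},b)=0$ and $i(\eta_{j},x)\equiv0$, inequality (\ref{E:second}) says that $\delta\in D(b,x)$.\qed

\subsubsection{Proof of theorem \ref{T:main}}

If $A$ is eventually periodic but not periodic, apply lemma \ref{L:sets} and theorem \ref{T:sparse}. The sets of period at most $2$ are the four exceptions, and they are treated in lemma \ref{L:four}. There remain the periodic sets of least period at least $3$.

For these, proposition \ref{P:linked} shows that every automorphism of $\NA$ sends nonseparating pairs to pairs of disjoint curves. This gives (D2). It gives (D3) with $k=1$ and $F=\{b\}$, and it gives the disjointness required in (D1).

Suppose, in the situation of (D1), that $\psi\delta$ does not cross $\theta$. The pair $(\psi\delta,\eta)$ is not linked, and $\tau_{\theta}$ fixes $\psi\delta$, so $(\psi\delta,\tau_{\theta}\eta)$ is not linked. Applying $\psi^{-1}$, we find that $(\delta,\tau_{\theta}\eta)$ is not linked. But these two curves cross, which contradicts proposition \ref{P:linked}. So (D1) holds, and theorem \ref{T:crit} applies.\qed

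\subsection{Rigidity}

\noindent\textbf{Proof of corollary \ref{C:rigid}.}
By theorems \ref{T:main} and \ref{T:sparse}, conjugation by $\phi$ is an isomorphism $\MCG{S_{1}}\to\MCG{S_{2}}$. Bavard, Dowdall and Rafi \cite[Theorem 1.1]{BDR} proved that every isomorphism between the extended mapping class groups of orientable infinite type surfaces without boundary is conjugation by a homeomorphism. Let $h:S_{1}\to S_{2}$ be this homeomorphism. The permutation $h^{-1}\phi$ commutes with $\MCG{S_{1}}$, so it is the identity by lemma \ref{L:commute}. Thus $\phi$ preserves intersection numbers. Every $n\in\N$ is the intersection number of two distinct nonseparating curves, so $A_{1}=A_{2}$.\qed

\section{Counterexamples}\label{S:counter}

We begin with the four exceptions of theorem \ref{T:main}.

\begin{Lema}\label{L:four}
If $A$ is $\emptyset$, $\N$, $2\N$ or $2\N+1$, then $\Psi_{A}$ is not surjective.
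\end{Lema}
\begin{proof}
Let $i(a,b)=1$. The curves $a$ and $\tau_{b}^{2}a$ are homologous modulo $2$, so their intersection numbers with any curve have the same parity. The transposition that exchanges them is therefore an automorphism of $\NA$. It fixes $\tau_{b}^{-1}a$, which meets $a$ once and $\tau_{b}^{2}a$ three times, so it is not a mapping class.
\end{proof}

The Rado graph is the unique countable graph with the following extension property \cite{Cam}: for every finite set $F$ of vertices and every $J\subset F$, there is a vertex outside $F$ whose set of neighbors in $F$ is $J$.

\begin{Def}[\sc Universal sets]
The set $A$ is \emph{universal} if, for every $n\geq1$ and every $J\subset\{1,\ldots,n\}$, there is $t\geq1$ such that $J=\{1\leq j\leq n: tj\in A\}$.
\end{Def}

\begin{Lema}\label{L:rado}
If $A$ is universal, then $\NA$ is the Rado graph.
\end{Lema}
\begin{proof}
Let $J\subset F\subset X$ with $F$ finite, and take $V$ and $\mu$ from lemma \ref{L:coord}. The numbers $i(\mu,y)$, $y\in F$, are positive and distinct. So there is $t\geq1$ such that $t\,i(\mu,y)\in A$ exactly when $y\in J$. By lemma \ref{L:close}, some $\delta\in X$ has trace $t\mu$. It does not belong to $F$, and its set of neighbors in $F$ is $J$.
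\end{proof}

\noindent\textbf{Proof of theorem \ref{T:rado}.}
Fix $n$ and $J$. The values $t=(n+1)^{m}$, $m\geq0$, give disjoint sets $\{t,2t,\ldots,nt\}$. They provide independent trials, each of which realizes $J$ with probability $2^{-n}$. There are countably many pairs $(n,J)$, so almost every set is universal. For an example of density zero, list these pairs as $(n_{m},J_{m})$ and take $A=\bigcup_{m}t_{m}J_{m}$, where $t_{m}$ grows fast enough.

Lemma \ref{L:rado} identifies $\NA$ with the Rado graph. The automorphism group of the Rado graph is transitive on edges. The image of $\Psi_{A}$ is not, because $A$ has more than one element.\qed

\begin{remark}
Almost every set fails to be self-similar, so theorem \ref{T:sparse} is false without the hypothesis that $A$ is anchored. We do not know whether it remains true for all anchored sets that are self-similar.
\end{remark}

\end{document}
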